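\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dist}{dist}
\newtheorem{theor}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}

\title[Sharp endpoint estimates for maximal operators]
{Sharp endpoint estimates for non-centered maximal operators related to exponential and Laguerre-type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior near $L^1$ of non-centered Hardy--Littlewood maximal operators for the measures $\prod_i |x_i|^{\alpha_i}e^{-|x_i|}\,dx$ in $\R^d$, $d\ge2$. For $\ell^q$ balls the optimal weak type is $L\log^{\theta}L$, where $\theta=d-1/2$ if $1<q<\infty$ and $\theta=d-1$ if $q=1,\infty$. The operator norm on $L^p$ is comparable to $(p')^{\theta+1}$. For every norm invariant under permutations and sign changes of the coordinates we obtain weak type $L\log^dL$, which is optimal in this class of norms. Without the permutation invariance, all $L^p$ bounds with $p<\infty$ can fail when $d\ge4$.
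\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N$ be a norm in $\R^d$ and $\mu$ a locally finite Borel measure of full support. They define the non-centered maximal operator
$$
M_Nf(x)=\sup_{\BB\ni x}\frac1{\mu(\BB)}\int_{\BB}|f|\,d\mu,\qquad x\in\R^d,
$$
where $\BB$ runs over the open balls of $N$. If $\mu$ is doubling or $d=1$, this operator is of weak type $(1,1)$. In other cases one looks for a substitute. Given a nondecreasing function $\Psi\ge0$ on $[0,\infty)$ with $\Psi(0)=0$, we say that $M_N$ is of \emph{weak type $\Psi$} if
$$
\mu\{M_Nf>\lambda\}\le C\int\Psi\big(|f|/\lambda\big)\,d\mu
$$
for all $f$ and all $\lambda>0$. For $\Psi(s)=s\log^\theta(e+s)$ we speak of weak type $L\log^\theta L$. This property implies boundedness on $L^p(d\mu)$ for every $p>1$.

For the Gaussian measure and Euclidean balls the picture is complete. Sj\"ogren \cite{Sj} disproved the weak type $(1,1)$ for $d\ge2$, Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU} proved the $L^p$ bounds, and Sj\"ogren and Soria \cite{SjSo} found the sharp weak type $L\log^{(d+1)/2}L$. Li, Sj\"ogren and Wu \cite{LSW} obtained the $L^p$ bounds for the non-radial measure $e^{x_1}dx$.

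In this paper the measure is
$$
d\mu(x)=\prod_{i=1}^d|x_i|^{\alpha_i}e^{-|x_i|}\,dx,\qquad \alpha\in(-1,\infty)^d,
$$
and we write $M_q$ for $M_N$ when $N$ is the $\ell^q$ norm. Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS} studied the exponential measure $\alpha=0$. They showed that $M_1$, $M_2$ and $M_\infty$ are not of weak type $(1,1)$ for $d\ge2$, and that they are bounded on $L^p(d\mu)$, $p>1$, with the restriction $d\le4$ in the case of $M_2$. Recently Bui and Ly \cite{BL} removed this restriction and extended both statements to all $\alpha$ and all $1\le q\le\infty$. The main theorems of these two papers leave open what replaces the weak type $(1,1)$, how the $L^p$ norms grow as $p\to1$, and what happens for other norms $N$.

Our first theorem answers the first two questions. Put $p'=p/(p-1)$ and
$$
\theta_q=\begin{cases}d-\frac12,&1<q<\infty,\\ d-1,&q=1\text{ or }q=\infty.\end{cases}
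$$

\begin{bigthm}\label{thm:1}
Let $d\ge2$, $\alpha\in(-1,\infty)^d$ and $1\le q\le\infty$.
\begin{itemize}
\item[(A)] If $\Psi(s)=o(s\log^{\theta_q}s)$ as $s\to\infty$, then $M_q$ is not of weak type $\Psi$. Moreover, $\|M_q\|_{L^p(d\mu)\to L^p(d\mu)}\ge c\,(p')^{\theta_q+1}$ for $1<p<\infty$.
\item[(B)] The operator $M_q$ is of weak type $L\log^{\theta_q}L$. Moreover, $\|M_q\|_{L^p(d\mu)\to L^p(d\mu)}\le C\,(p')^{\theta_q+1}$ for $1<p<\infty$.
\end{itemize}
The constants $c,C>0$ depend only on $d$, $\alpha$ and $q$.
\end{bigthm}

The second theorem concerns other norms. A norm is \emph{unconditional} if it is invariant under sign changes of the coordinates, and \emph{symmetric} if it is also invariant under their permutations.

\begin{bigthm}\label{thm:2}
Let $d\ge2$ and $\alpha\in(-1,\infty)^d$.
\begin{itemize}
\item[(A)] There is a symmetric norm $N_*$ such that $M_{N_*}$ is not of weak type $\Psi$ for any $\Psi(s)=o(s\log^ds)$. If $d\ge4$, there is an unconditional norm $N$ such that $M_N$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
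\item[(B)] For every symmetric norm $N$, the operator $M_N$ is of weak type $L\log^dL$. It is bounded on $L^p(d\mu)$ for $1<p<\infty$, with norm at most $C(p')^{d+1}$, where $C=C(d,\alpha,N)$.
\end{itemize}
\end{bigthm}

\begin{rem}
For $d\ge2$, Theorem \ref{thm:1} contains the main theorems of \cite{NSSS} and \cite{BL}. Its part (B) for $q=\infty$ can also be obtained by iterating one-dimensional estimates, as in \cite{JMZ}. For Euclidean balls, the exponent $d-1/2$ exceeds the Gaussian exponent $(d+1)/2$ as soon as $d\ge3$. We do not decide whether every norm gives an $L^p$-bounded operator when $d=2$ or $3$.
\end{rem}

Like \cite{NSSS}, which builds on the slicing argument of \cite{LSW}, we cut the balls along the level sets of the $\ell^1$ norm and compare the slices with boxes. For $\ell^q$ balls with $q<\infty$, boxes of the kind used below, their linear growth and the lower estimate of the measure appear in \cite[Section 3]{BL}. So does the formula for the lowest point of a ball when $1<q<\infty$. We add three ingredients. A majorization argument produces the boxes for all symmetric norms. The coordinates are then divided into two groups, and the growth of the boxes costs nothing in one of them. Finally, we estimate pointwise the lowest level reached by the balls, and integrate this estimate with an exponent $p$ adapted to the size of $f$. That choice of $p$ is borrowed from Yano's extrapolation \cite{Ya}.

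Section \ref{sec:prep} describes the geometry of the balls. Parts (A) of the two theorems are proved in Section \ref{sec:A}, and parts (B) in Section \ref{sec:B}.

\section{Technical preliminaries}\label{sec:prep}

Constants denoted by $c$ and $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d$, $\alpha$ and $N$. In particular, they never depend on $p$. We write $|\cdot|_q$ for the $\ell^q$ norm, $e_i$ for the basis vectors, $\one=(1,\dots,1)$, $x'=(x_1,\dots,x_{d-1})$ and $\Omega=[0,\infty)^d$. The open $N$-ball with center $z$ and radius $r$ is $\BB(z,r)$. For $z\in\Omega$ we put $B(z,r)=\BB(z,r)\cap\Omega$.

Let $d\nu_i=s^{\alpha_i}ds$ on $[0,\infty)$ and $\nu=\nu_1\otimes\dots\otimes\nu_{d-1}$. For $a\ge0$ and $\ell>0$,
\begin{equation}\label{power}
\nu_i\big((a,a+\ell)\big)\simeq\nu_i\big((a-\ell,a+\ell)\cap[0,\infty)\big)\simeq\ell\,(a+\ell)^{\alpha_i}.
\end{equation}
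Hence, for any norm and $r\le R$,
\begin{equation}\label{local}
\mu\big(\BB(z,r)\big)\simeq e^{-|z|_1}\,r^d\prod_{i=1}^d(|z_i|+r)^{\alpha_i},
\end{equation}
with constants depending also on $R$. Thus $\mu$ is locally doubling.

\begin{lemma}\label{lem:fat}
For any norm and any $R>0$, one has $\mu(\BB(z,r+R))\le C_R\,\mu(\BB(z,r))$ for all $z\in\R^d$ and $r\ge1$.
\end{lemma}

\begin{proof}
Given $x\in\BB(z,r+R)$, put $x^*=z+\frac{r-1}{r+R}(x-z)$. Then $\BB(x^*,1)$ is contained in $\BB(z,r)\cap\BB(x,R+2)$, and \eqref{local} gives
$$
\int_{\BB(z,r)\cap\BB(x,R+2)}\frac{d\mu(y)}{\mu(\BB(y,1))}\ge c_R>0.
$$
Integrate with respect to $d\mu(x)$, and use Fubini's theorem and \eqref{local}.
\end{proof}

In the rest of this section $N$ is symmetric. We normalize it by $N(e_1)=1$, so that $|x|_\infty\le N(x)\le|x|_1$. Put $x^+=(|x_1|,\dots,|x_d|)$. Since $N(x^+-z^+)\le N(x-z)$, the map $x\mapsto x^+$ sends $\BB(z,r)$ into $B(z^+,r)$. It follows that
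\begin{equation}\label{fold}
\mu\big(\BB(z,r)\big)\simeq\mu\big(B(z^+,r)\big)\qquad\text{and}\qquad M_Nf(x)\le M_N^+f^+(x^+).
\end{equation}
Here $M_N^+$ is the maximal operator in $\Omega$ defined by the sets $B(z,r)$, and $f^+$ is the sum of the $2^d$ reflections of $|f|$.

Let $a,y\in\Omega$, and write
$$
\rho=|y|_\infty,\quad F=\{i:y_i=\rho\},\quad z=a+y,\quad r=N(y),\quad b=|a|_1.
$$
We call $B=B(z,r)$, together with the pair $(a,y)$, an \emph{admissible ball} if
$$
a_i=0\ \text{ for } i\notin F,\qquad a_d=|a|_\infty,\qquad r\ge1,\qquad b\ge d.
$$
Then $d\in F$, $a_d\ge b/d$ and $\rho\le r\le d\rho$. We shall see in Section \ref{sec:B} that only these balls matter. Fix an admissible ball and define the convex functions
$$
\phi_i(\delta)=N\big(y+\delta(e_d-e_i)\big)-r,\qquad\delta\ge0,\quad i<d.
$$

We need a classical fact about majorization, due to Hardy, Littlewood, P\'olya and Rado; see \cite{MOA}. If $u,v\in\R^d$ satisfy $\sum\varphi(u_j)\le\sum\varphi(v_j)$ for every convex $\varphi\colon\R\to\R$, then $u$ is a convex combination of permutations of $v$. In that case $N(u)\le N(v)$.

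\begin{lemma}\label{lem:major}
Let $w\in\R^d$ satisfy $\sum w_j=0$, and $w_j\ge0$ for $j\notin F$. Then $N(y-w)\ge r$. Further, for $i<d$ one has $\phi_i(\delta)\le N(y-w)-r$, provided that $0\le\delta\le w_i/d$ if $i\notin F$, and $0\le\delta\le|w|_\infty/d$ if $i\in F$.
\end{lemma}

\begin{proof}
The vectors $y$, $y-w$ and $u=y+\delta(e_d-e_i)$ have the same coordinate sum. In comparing them, we may therefore subtract an affine function from $\varphi$ and assume that $\varphi\ge\varphi(\rho)=0$. Then $\varphi$ is nonincreasing to the left of $\rho$ and nondecreasing to the right. So all the numbers
$$
\Delta_j=\varphi(y_j-w_j)-\varphi(y_j)
$$
are nonnegative, which proves the first claim.

Let $\delta>0$ be as in the statement. Since $\sum w_j=0$, the vector $w$ has a coordinate $\le-|w|_\infty/d$ and a coordinate $\ge|w|_\infty/d$. Thus $w_j\le-\delta$ for some $j$. This $j$ belongs to $F$, so $\Delta_j\ge\varphi(\rho+\delta)$. There is also an index $k$ with $w_k\ge\delta$ and $y_k\le y_i$; if $i\notin F$, take $k=i$. By convexity,
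$$
\Delta_k\ge\varphi(y_k-\delta)-\varphi(y_k)\ge\varphi(y_i-\delta)-\varphi(y_i).
$$
As $k\ne j$, we obtain $\sum_l\Delta_l\ge\sum_l\varphi(u_l)-\sum_l\varphi(y_l)$. Hence $N(u)\le N(y-w)$.
\end{proof}

Taking $w=\delta(e_i-e_d)$, we see that $\phi_i\ge0=\phi_i(0)$, so $\phi_i$ is nondecreasing. Define the \emph{widths} of $B$ by
$$
\ell_i=\max\big\{\delta\in[0,b/(2d)]:\phi_i(\delta)\le1\big\},\qquad i<d.
$$
Since $\phi_i(\delta)\le2\delta$, we have $\ell_i\ge1/2$. Let
$$
G=\{i\in F:\ i<d,\ \ell_i<b/(2d)\}.
$$
For $i\in G$, the functions $\phi_i$ coincide, and so do the widths. We denote them by $\phi$ and $\ell$, and note that $\phi(\ell)=1$. For $i<d$ not in $G$, either $a_i=0$ or $\ell_i=b/(2d)$, so
\begin{equation}\label{anch}
a_i\le2d\,\ell_i,\qquad i\notin G.
\end{equation}
Finally, put $\gamma=0$ for the $\ell^1$ norm, $\gamma=1/2$ for the $\ell^q$ norms with $1<q<\infty$, and $\gamma=1$ for all other symmetric norms.

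\begin{lemma}\label{lem:growth}
Let $x\in B$ and $h=|x|_1-b$. Then $h>0$ and $|x_i-a_i|\lesssim(1+h)\ell_i$ for $i<d$. If $G\ne\emptyset$, then also $|x-a|_\infty\lesssim(1+h)^\gamma\ell$.
\end{lemma}

\begin{proof}
If $h\le0$, the segment from $x$ to $z$ contains a point $\tilde x\in B$ with $|\tilde x|_1=b$. Lemma \ref{lem:major} with $w=\tilde x-a$ then gives $N(z-\tilde x)\ge r$, which is absurd.

Now apply that lemma with $w=x-a-he_d$, for which $N(y-w)<r+h$. We get $\phi_i(|w_i|/d)\le h$ for $i<d$. By convexity, $\delta=|w_i|/(2d(1+h))$ satisfies $\phi_i(\delta)\le1$. Also $\delta\le b/(2d)$, because $|w_i|\le b+h\le b(1+h)$. Thus $\delta\le\ell_i$, which is the first estimate.

If $G\ne\emptyset$, the lemma gives $\phi(|w|_\infty/d)\le h$. Since $\phi(\ell)=1$, convexity implies $|w|_\infty\le d(1+h)\ell$. As $|x-a|_\infty\le|w|_\infty+h$, this settles the case $\gamma=1$.

For the other cases, note that $|x-a|_\infty\le r+\rho$, so that $h\lesssim\rho$ and $|w|_\infty\lesssim\rho$. For the $\ell^1$ norm, $\phi$ vanishes on $[0,\rho]$. Hence $\ell\ge\rho$, and we are done. For $1<q<\infty$ and $0\le\delta\le\rho$,
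$$
(r+\phi(\delta))^q-r^q=(\rho+\delta)^q+(\rho-\delta)^q-2\rho^q\simeq\rho^{q-2}\delta^2,
$$
so $\phi(\delta)\simeq\delta^2/\rho$. Therefore $\ell\gtrsim\sqrt\rho$ and $|w|_\infty+h\lesssim\sqrt{\rho h}\lesssim\sqrt h\,\ell$.
\end{proof}

We next compare $\mu$ with a product measure. For integers $n\ge1$ let
$$
\Sigma_n=\{x\in\Omega:n\le|x|_1<n+1\},\qquad\tau_n=n^{\alpha_d}e^{-n},
$$
and observe that
\begin{equation}\label{tau}
\tau_{n+k}\lesssim(1+k)^{|\alpha_d|}e^{-k}\tau_n,\qquad k\ge0.
\end{equation}
Define a map $\pi\colon\Omega\setminus\{0\}\to[0,\infty)^{d-1}$ as follows, writing $t=|x|_1$. If $x_d\ge t/(2d)$, then $\pi(x)=x'$. Otherwise let $j$ be the first index with $x_j=|x|_\infty$, so that $j<d$ and $x_j\ge t/d$. Then $\pi(x)$ is obtained from $x'$ by replacing $x_j$ with
\begin{equation}\label{swap}
\tilde x_j=t\,(x_d/t)^{(\alpha_d+1)/(\alpha_j+1)}\le t\le d\,x_j.
\end{equation}

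\begin{lemma}\label{lem:push}
For $n\ge1$ and Borel sets $Z$, one has $\mu(\Sigma_n\cap\pi^{-1}Z)\lesssim\tau_n\,\nu(Z)$.
\end{lemma}

\begin{proof}
Where $x_d\ge t/(2d)$, we have $d\mu\simeq t^{\alpha_d}e^{-t}\,dt\,d\nu(x')$. In the region corresponding to an index $j<d$, use the variables $t$ and $x_i$, $i\ne j$. There $x_j\simeq t$, and for fixed $t$ the substitution \eqref{swap} gives
$$
t^{\alpha_j}x_d^{\alpha_d}\,dx_d=\frac{\alpha_j+1}{\alpha_d+1}\,t^{\alpha_d}\,\tilde x_j^{\alpha_j}\,d\tilde x_j.
$$
So $d\mu\simeq t^{\alpha_d}e^{-t}\,dt\,d\nu(\pi(x))$ in each of the $d$ regions.
\end{proof}

To the ball $B$ we attach its \emph{level} $n=\lfloor b\rfloor$, its \emph{base} $S=\prod_{i<d}I_i$, and the enlarged boxes $S^H=\prod_{i<d}I_i^H$, $H\ge1$. Here
$$
I_i=(c_i,c_i+\ell_i),\qquad I_i^H=(c_i-K_i\ell_i,\,c_i+K_i\ell_i)\cap[0,\infty),
$$
where, with a large constant $C_0$,
$$
(c_i,K_i)=(a_i,\,C_0H^\gamma)\ \text{ if } i\in G,\qquad(c_i,K_i)=(0,\,C_0H)\ \text{ if } i\notin G.
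$$
By \eqref{power}, with $\beta=\sum_{i<d}(1+|\alpha_i|)$,
\begin{equation}\label{beta}
\nu(S^H)\lesssim H^\beta\nu(S).
\end{equation}

\begin{propo}\label{prop:geom}
If $C_0$ is large enough, every admissible ball satisfies
\begin{gather}
B\subset\bigcup_{k\ge0}\Sigma_{n+k}\cap\pi^{-1}(S^{k+1}),\label{incl}\\
\mu(B)\simeq\tau_n\,\nu(S)\simeq e^{-b}\,b^{\alpha_d}\prod_{i<d}\ell_i(a_i+\ell_i)^{\alpha_i}.\label{mass}
\end{gather}
\end{propo}

\begin{proof}
Let $x\in B$ and $t=|x|_1=b+h$. By Lemma \ref{lem:growth}, $x\in\Sigma_{n+k}$ for some $k\ge0$, and $h<k+1$. That lemma and \eqref{anch} show that $x'\in S^{k+1}$.

It remains to check the coordinate $\tilde x_j$ when $x_d<t/(2d)$. If $j\notin G$, then $\tilde x_j\le dx_j\lesssim(k+1)\ell_j$. If $j\in G$, we use
$$
a_d-x_d>\frac bd-\frac{b+h}{2d}=\frac{b-h}{2d}\qquad\text{and}\qquad h\le d\,|x-a|_\infty.
$$
These give $t\lesssim|x-a|_\infty\lesssim(k+1)^\gamma\ell$, and both $\tilde x_j$ and $a_j$ lie in $[0,t]$. This proves \eqref{incl}.

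The second relation in \eqref{mass} follows from \eqref{power} and \eqref{anch}. The upper bound for $\mu(B)$ follows from \eqref{incl}, Lemma \ref{lem:push}, \eqref{tau} and \eqref{beta}. For the lower bound, consider the points
$$
x=a+he_d+\sum_{i<d}\delta_i(e_i-e_d),\qquad0<h<1,\quad0<\delta_i<\ell_i/d.
$$
They satisfy $b/(2d)\le x_d\le b+1$. The vector $z-x+he_d$ is the mean of $y$ and the $d-1$ vectors $y+d\delta_i(e_d-e_i)$, so $N(z-x)\le r+2$. By \eqref{power}, these points fill a subset of $B(z,r+3)$ whose measure is comparable to the last expression in \eqref{mass}. Now apply Lemma \ref{lem:fat} and \eqref{fold}.
\end{proof}

\section{Proof of Theorems \ref{thm:1}(A) and \ref{thm:2}(A)}\label{sec:A}

We first define $N_*$. Let
$$
\psi(s)=\frac12\int_0^{|s|}\frac{dv}{\log(e+1/v)},\qquad\Phi(s)=s+\psi(s-1)-\psi(1).
$$
Then $\psi(s)\simeq|s|/\log(e+1/|s|)$. The function $\Phi$ is convex, with $\Phi(0)=0$ and $1/2\le\Phi'\le3/2$. We let $N_*$ be the symmetric norm, normalized by $N_*(e_1)=1$, whose unit ball is a dilate of $\{v:\sum\Phi(|v_i|)<d\,\Phi(1)\}$.

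\begin{propo}\label{prop:low}
Let $N$ be the $\ell^q$ norm and $\theta=\theta_q$, or let $N=N_*$ and $\theta=d$. For every sufficiently large $A$ there is a set $E$ of positive measure such that
$$
\int_{\{M_N\chi_E\ge e^{-CA}\}}M_N\chi_E\,d\mu\gtrsim A^{\theta+1}\mu(E).
$$
\end{propo}

This gives Theorem \ref{thm:1}(A) and the first half of Theorem \ref{thm:2}(A). Indeed, put $\varepsilon=e^{-CA}$. If $M_N$ is of weak type $\Psi$, the integral in the proposition is at most
$$
2\int_{\varepsilon/2}^1\mu\{M_N\chi_E>\lambda\}\,d\lambda\le C_\Psi\,\mu(E)\int_1^{2/\varepsilon}\Psi(s)\,\frac{ds}{s^2}.
$$
For $\Psi(s)=o(s\log^\theta s)$ this is $o(A^{\theta+1})\mu(E)$, a contradiction. Further, for $p$ near $1$ and $A=1/(p-1)$ the proposition gives
$$
\int(M_N\chi_E)^p\,d\mu\gtrsim\varepsilon^{p-1}A^{\theta+1}\mu(E)\simeq(p')^{\theta+1}\mu(E).
$$
Since $(p')^{1/p}\simeq p'$, the lower bound for the norm follows. For $p$ away from $1$ it is trivial.

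\subsection*{Proof of Proposition \ref{prop:low}}
The four cases share one scheme. We choose $k\in\{0,\dots,d-1\}$ and a number $X$ that is very large in terms of $A$. Let $E=P+(0,1)^d$, where
$$
P_i=0\ \ (i\le k),\qquad P_i=X\ \ (k<i<d),\qquad P_d=2X.
$$
Write $h=h(x)=|P|_1-|x|_1$. We shall specify a set $Y\subset\Omega$, with $Y-P$ bounded and independent of $X$, on which $A<h<2dA$ and $1<x_i<e^A$ for $i\le k$. For each $x\in Y$ we shall specify a number $\omega\in[1,e^{CA}]$ and a vector $y\in\Omega$ with $y_{k+1}=\dots=y_d=|y|_\infty=\rho\ge1$. Put
$$
a=x-\sum_{i\le k}x_i(e_i-e_d).
$$
Then $(a,y)$ defines an admissible ball $B(z,r)$ with $b=|x|_1$. We shall verify that
\begin{gather}
N(z-x)\le r+C,\qquad N(z-P)\le r,\label{c1}\\
\ell_i\lesssim x_i\ \ (i\le k),\qquad\ell_i\lesssim\omega\ \ (k<i<d),\label{c2}\\
\int_Y\frac{dx}{W(x)}\gtrsim A^{\theta+1},\qquad\text{where }W(x)=x_1\cdots x_k\,\omega^{d-1-k}.\label{c3}
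\end{gather}

This suffices. Let $\mathfrak m$ be the density of $\mu$. By \eqref{mass} and \eqref{c2},
$$
\mu\big(B(z,r)\big)\lesssim\mathfrak m(x)W(x)\le e^{CA}\mu(E).
$$
By \eqref{c1}, a ball $\BB(z,r+C)$ contains both $x$ and $E$. So Lemma \ref{lem:fat} and \eqref{fold} give
$$
M_N\chi_E(x)\gtrsim\frac{\mu(E)}{\mathfrak m(x)W(x)}\ge e^{-CA},\qquad x\in Y.
$$
It remains to integrate over $Y$ and use \eqref{c3}. Below we use $(x',h)$ as coordinates in $Y$; the Jacobian has modulus $1$.

\medskip\noindent\textbf{Case 1:} $q=\infty$. Take $k=0$, $Y=P-(A,2A)^d$, $y=2A\one$ and $\omega=1$. Then \eqref{c1} is clear, and \eqref{c2} holds because $\phi_i(\delta)\ge\delta$. The integral in \eqref{c3} equals $A^d$.

\medskip\noindent\textbf{Case 2:} $q=1$. Take $k=d-1$, $\omega=1$ and
$$
Y=\{1<x_i<e^A\ (i<d),\ A<h<2A\},\qquad y=(x',2e^A).
$$
Then $z-x=re_d$ and $z-P=y-he_d$, which gives \eqref{c1}. Since $\phi_i(\delta)=2\max(\delta-x_i,0)$, we have \eqref{c2}. The integral in \eqref{c3} equals $A^d$.

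\medskip\noindent\textbf{Case 3:} $1<q<\infty$. Take $k=d-2$, write $\xi=x_{d-1}-X$, and let
$$
Y=\{2<x_i<e^A\ (i\le k),\ e^{2A}<\xi<e^{3A},\ A<h<2A\}.
$$
With a large constant $K=K(d,q)$, put
$$
\omega=\xi/\sqrt A,\qquad\rho=K\omega^2,\qquad y_i=\rho(1-1/x_i)\ \ (i\le k).
$$
The numbers $s_i=(y_i/\rho)^{q-1}$ satisfy $1-s_i\simeq1/x_i$ for $i\le k$, and $s_{d-1}=s_d=1$. For $|w|_\infty\le\rho/4$, Taylor's formula gives
$$
|y-w|_q^q-r^q=q\rho^{q-1}\Big(Q(w)-\sum_is_iw_i\Big),\qquad Q(w)\simeq|w|_2^2/\rho.
$$
So $|y-w|_q-r$ equals $Q(w)-\sum s_iw_i$ times a factor comparable to $1$. The constants in these comparisons do not depend on $K$.

With $w=\delta(e_i-e_d)$, $\delta\le\rho/4$, we get $\phi_i(\delta)\gtrsim\delta/x_i$ for $i\le k$ and $\phi_{d-1}(\delta)\gtrsim\delta^2/\rho$. Since $x_i\le\sqrt\rho$ for $i\le k$ and $\rho$ is large, \eqref{c2} follows. With $w=x-a$,
$$
Q(w)-\sum_is_iw_i=Q(w)+\sum_{i\le k}(1-s_i)x_i\lesssim1.
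$$
With $w=P-a=(0,\dots,0,-\xi,\xi+h)$, the same quantity is at most $CA/K-h$, which is negative for large $K$. This proves \eqref{c1}. Finally,
$$
\int_Y\frac{dx}{W(x)}=(A-\log2)^{d-2}\cdot\sqrt A\int_{e^{2A}}^{e^{3A}}\frac{d\xi}\xi\cdot A\simeq A^{d+1/2}.
$$

\medskip\noindent\textbf{Case 4:} $N=N_*$. Take $k=0$, write $\xi=|x'-P'|_2$, and let
$$
Y=\{e^A<\xi<e^{2A},\ A<h<2A\},\qquad\omega=\xi/A,\qquad\rho=e^{K\omega},
$$
where $K=K(d)$ is large. Now $a=x$ and $y=\rho\one$. Let $|w|_\infty\le\rho/2$, $v=\one-w/\rho$ and $\lambda=N_*(y-w)/r$. Then $\sum\Phi(v_i/\lambda)=d\,\Phi(1)$, and so
$$
\sum_i\big(\Phi(v_i)-\Phi(v_i/\lambda)\big)=\sum_i\psi(w_i/\rho)-\frac1\rho\sum_iw_i.
$$
Since $\Phi'\simeq1$, the left side is $\lambda-1$ times a factor comparable to $1$. Thus $N_*(y-w)-r$ equals $\rho\sum\psi(w_i/\rho)-\sum w_i$ times such a factor.

For $1\le\delta\le\sqrt\rho$ we have $\rho\,\psi(\delta/\rho)\simeq\delta/\log\rho$. Hence $\ell_i\lesssim\log\rho$, which is \eqref{c2}. For $w=P-x$ we have $|w|_\infty\lesssim\xi$, and
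$$
\rho\sum_i\psi(w_i/\rho)-\sum_iw_i\le\frac{C\xi}{\log\rho}-h=\frac{CA}K-h<0.
$$
This gives \eqref{c1}. In polar coordinates, the integral in \eqref{c3} is seen to be comparable to $A^{d-1}\cdot A\cdot A=A^{d+1}$. \qed

\subsection*{Proof of Theorem \ref{thm:2}(A), the unconditional norm}
Let $d\ge4$. The subspace
$$
V=\{x:x_d=0,\ x_1+\dots+x_{d-1}=0\}
$$
contains a two-dimensional subspace $V_0$. Let $\Pi$ be the orthogonal projection onto $V$. Distances in this proof are Euclidean.

We use the Besicovitch construction in the form given in \cite[Chapter X, Theorem 1]{St}, after a dilation. For each $\eta>0$ there are $L\ge1$ and finitely many rectangles $R_j\subset V_0$, with sides $1$ and $L$, such that $|\bigcup R_j|\le\eta\sum|R_j|$, while certain translates $R_j^*$ are pairwise disjoint. Here $R_j^*$ is $R_j$ moved a distance $2L$ along its long side. Fix such a family for each $\eta=1,1/2,1/3,\dots$. Let $v_1,v_2,\ldots\in V_0$ be unit vectors listing the directions of all the long sides that occur.

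Let $p_n$ be the Euclidean unit vector in the direction $(1,\dots,1,s_n)$, where $s_n=1/(n+1)$. Note that $p_n\perp V$. Let $\mathcal P$ be the set of all points $\sigma p_n$, where $\sigma$ is a sign change. Each point of $\mathcal P$ is isolated, so
$$
\varepsilon_n=\tfrac14\dist\big(p_n,\mathcal P\setminus\{p_n\}\big)^2\in(0,1].
$$
Put $J_n=[-\varepsilon_n,\varepsilon_n]v_n$. Let $\mathcal K$ be the closed convex hull of all the segments $\sigma(p_n+J_n)$. It is bounded, invariant under sign changes and contains the box with vertices $\sigma p_1$. Thus it is the closed unit ball of an unconditional norm $N$.

We claim that, uniformly in $n$,
\begin{equation}\label{wedge}
\dist(\Pi u,J_n)\le C\big(1-\langle u,p_n\rangle\big),\qquad u\in\mathcal K.
\end{equation}
By convexity, we may assume that $u\in\sigma(p_l+J_l)$. If $\sigma p_l=p_n$, both sides vanish. Otherwise $\varepsilon_l\le|\sigma p_l-p_n|_2^2/4$, and so
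$$
1-\langle u,p_n\rangle\ge\tfrac12|\sigma p_l-p_n|_2^2-\varepsilon_l\ge\tfrac14|\sigma p_l-p_n|_2^2\ge\varepsilon_l.
$$
If $\sigma$ fixes the first $d-1$ coordinates, then $|\Pi u|_2\le\varepsilon_l$. If not, then $|\sigma p_l-p_n|_2\gtrsim1$ and $|\Pi u|_2\le2$. In both cases \eqref{wedge} follows.

Now fix $\eta$, take $X$ very large in terms of the corresponding rectangles, and put
$$
o=(X,\dots,X,0),\qquad\kappa=e^{-|o|_1}X^{\alpha_1+\dots+\alpha_{d-1}}.
$$
For $Z\subset V_0$ let $\widehat Z=o+Z+\{u\in V_0^\perp:|u|_2<1/2\}$. If $Z$ lies within distance $X/2$ of the origin, then $\mu(\widehat Z)\simeq\kappa|Z|$. Indeed, on $\widehat Z$ we have $|x|_1=|o|_1+O(1)$ and $x_i\simeq X$ for $i<d$, while $x_d=u_d$.

The set $R_j\cup R_j^*$ lies within distance $1/2$ of a segment $\Gamma\subset V_0$ of length $3L$, with some midpoint $\zeta$ and some direction $v_n$. Put $r=3L/(2\varepsilon_n)$, so that $\Gamma=\zeta+rJ_n$. The closure of $\BB=\BB(o+\zeta+rp_n,\,r)$ contains $o+\Gamma$. A point $x\in\BB$ has the form $x=o+\zeta+r(p_n-u)$ with $u\in\mathcal K$, and \eqref{wedge} gives
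$$
\dist\big(\Pi(x-o),\Gamma\big)\le C\langle x-o,p_n\rangle.
$$
In particular $\langle x-o,p_n\rangle\ge0$. Let $h=|x|_1-|o|_1$. Since $s_n\le1/2$,
$$
h\ge\Big(\sum_{i<d}(x_i-X)+s_nx_d\Big)+\frac{|x_d|}2\ge\langle x-o,p_n\rangle+\frac{|x_d|}2.
$$
Hence $\langle x-o,p_n\rangle$, $|x_d|$ and $|\sum_{i<d}(x_i-X)|$ are all $O(h)$, and $\dist(x,o+\Gamma)\lesssim h$.

The part of $\BB$ where $k\le h<k+1$ is therefore covered by $O(L(1+k)^d)$ unit cubes at distance $O(1+k)$ from $o+\Gamma$. By \eqref{power}, its portion in each cube has measure $\lesssim(1+k)^Ce^{-k}\kappa$. Summing over $k\ge0$, we get $\mu(\BB)\lesssim\kappa L\simeq\mu(\widehat{R_j})$.

Increasing $r$ by a constant, we obtain a ball that contains $\widehat{R_j}\cup\widehat{R_j^*}$. By Lemma \ref{lem:fat}, its measure is still $\lesssim\mu(\widehat{R_j})$. So for $E=\bigcup\widehat{R_j}$ we have $M_N\chi_E\ge c$ on $\bigcup\widehat{R_j^*}$. This set has measure comparable to $\kappa\sum|R_j|\gtrsim\mu(E)/\eta$. No constant depends on $\eta$, so $M_N$ is not of weak type $(p,p)$ for any $p<\infty$. \qed

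\section{Proof of Theorems \ref{thm:1}(B) and \ref{thm:2}(B)}\label{sec:B}

Let $N$ be symmetric. Put $\theta=d-1$ for the $\ell^\infty$ norm, and $\theta=d-1+\gamma$ for every other norm. Thus $\theta=\theta_q$ for the $\ell^q$ norm, and always $\theta\le d$. It is enough to prove that $M_N$ is of weak type $L\log^\theta L$. Indeed, applying this to $f\chi_{\{|f|>\lambda/2\}}$ at the level $\lambda/2$ and integrating against $p\lambda^{p-1}d\lambda$, we get
$$
\|M_Nf\|_p^p\lesssim p\,2^p\|f\|_p^p\int_1^\infty s^{-p}\log^\theta(e+s)\,ds\lesssim p\,2^p(p')^{\theta+1}\|f\|_p^p.
$$
By \eqref{fold} we may work with $M_N^+$. Two families of balls can be discarded at once.

\medskip\noindent\textbf{Reduction 1.} The balls with $r<1$ give an operator of weak type $(1,1)$, by \eqref{local} and Vitali's covering lemma; see \cite[Chapter 2]{Hei}.

\medskip\noindent\textbf{Reduction 2.} If $r\ge1$ and the closure of $B(z,r)$ meets $\{|x|_1\le d\}$, then $\mu(B(z,r))\gtrsim1$ by Lemma \ref{lem:fat}. As $\mu$ is finite, these balls also give an operator of weak type $(1,1)$.

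\medskip

Each remaining ball has $N(z)>r$. By continuity there is a $\rho\in(0,|z|_\infty)$ such that $y=(\min(z_i,\rho))_{i=1}^d$ has norm $r$. The point $a=z-y$ lies in the closure of the ball, so $|a|_1>d$. Thus the ball is admissible after a permutation of the coordinates. Since $\alpha$ is arbitrary, we need only consider admissible balls. We may also fix the set $G$. The resulting class of balls is denoted by $\mathcal C$, and we put $m=\#G$.

Two operators act on functions $g\ge0$ in $[0,\infty)^{d-1}$. First, $\mathcal Mg(u)$ is the supremum of the $\nu$-means of $g$ over the boxes
$$
\prod_{i<d}\big((c_i-\lambda_i,c_i+\lambda_i)\cap[0,\infty)\big),\qquad c_i\ge0,
$$
that contain $u$ and have equal $\lambda_i$ for $i\in G$. The $S^H$ are such boxes. The operator $\mathcal M$ is dominated by a composition of $d-1-m$ one-dimensional maximal operators and, if $m\ge1$, one maximal operator over $m$-dimensional cubes. By \eqref{power}, each of them belongs to a doubling measure, and so has norm $O(p')$ on $L^p$. Hence
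\begin{equation}\label{strong}
\|\mathcal Mg\|_{L^p(d\nu)}\lesssim(p')^{d-\max(m,1)}\|g\|_{L^p(d\nu)},\qquad1<p<\infty.
\end{equation}
Second, for $H\ge1$ let
$$
T_Hg(u)=\sup\frac1{\nu(S)}\int_{S^H}g\,d\nu,
$$
the supremum being taken over the balls in $\mathcal C$ whose base $S$ contains $u$. It is $0$ if there are none.

\begin{propo}\label{prop:T}
For $H\ge1$ and $p=1+1/H$, one has $\|T_Hg\|_{L^p(d\nu)}\lesssim H^\theta\|g\|_{L^p(d\nu)}$.
\end{propo}

We postpone the proof and first deduce the weak type estimate. Let $f\ge0$, let $\Lambda$ be a large constant, and let $\mathcal F$ be the family of balls $B\in\mathcal C$ with $\int_Bf\,d\mu>\Lambda\mu(B)$. By homogeneity, it suffices to show that
\begin{equation}\label{goal}
\mu\Big(\bigcup_{B\in\mathcal F}B\Big)\lesssim\int f\log^\theta(e+f)\,d\mu.
\end{equation}
Let $U_n$ be the union of the bases of the balls in $\mathcal F$ of level $n$, and put
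$$
\Theta=\sum_n\tau_n\chi_{U_n}.
$$

\medskip\noindent\textbf{Step 1: passing to the bases.} If $B\in\mathcal F$ has level $n$, then \eqref{beta} shows that $\mathcal M\chi_{U_n}\ge cH^{-\beta}$ on $S^H$. By \eqref{strong} with $p=2$, the union of these sets $S^H$ has $\nu$-measure $\lesssim H^{2\beta}\nu(U_n)$. Now \eqref{incl}, Lemma \ref{lem:push} and \eqref{tau} yield
\begin{equation}\label{step1}
\mu\Big(\bigcup_{B\in\mathcal F}B\Big)\lesssim\sum_n\sum_{k\ge0}\tau_{n+k}(1+k)^{2\beta}\nu(U_n)\lesssim\int\Theta\,d\nu.
\end{equation}

\medskip\noindent\textbf{Step 2: a pointwise bound for $\Theta$.} From now on $H$ takes the values $1,2,4,\dots$. Put
$$
f_H=f\chi_{\{e^{H/4}<f\le e^{H/2}\}},
$$
so that $f\le2+\sum_Hf_H$; we may assume that $f$ is finite. By Lemma \ref{lem:push} and the Radon--Nikodym theorem, there are functions $g_{H,j}$, $j\ge1$, with $0\le g_{H,j}\lesssim e^{H/2}$ and
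\begin{equation}\label{RN}
\int_{\Sigma_j\cap\pi^{-1}Z}f_H\,d\mu=\tau_j\int_Zg_{H,j}\,d\nu
\end{equation}
for all Borel sets $Z$. Let $g^*_{H,j}$ equal $T_Hg_{H,j}$ where this exceeds $e^{-H}$, and $0$ elsewhere.

Take $B\in\mathcal F$ of level $n$ and a point $u$ in its base $S$. By \eqref{incl} and \eqref{RN},
$$
\int_Bf_H\,d\mu\le\sum_{k\ge0}\tau_{n+k}\int_{S^{k+1}}g_{H,n+k}\,d\nu.
$$
In view of \eqref{tau} and \eqref{beta}, the terms with $k\ge H$ add up to at most
$$
C\tau_n\nu(S)\,e^{H/2}\sum_{k\ge H}(1+k)^{\beta+|\alpha_d|}e^{-k}\lesssim e^{-H/4}\tau_n\nu(S).
$$
For $k<H$ we have $S^{k+1}\subset S^H$, so the corresponding term is at most
$$
\tau_{n+k}\,\nu(S)\big(e^{-H}+g^*_{H,n+k}(u)\big).
$$
Summing over $k$ and $H$, using \eqref{mass} and dividing by $\nu(S)$, we obtain
$$
\Lambda\tau_n\le C\tau_n+C\sum_{H,j}\tau_j\,g^*_{H,j}(u),\qquad u\in U_n,
$$
with $C$ independent of $\Lambda$. Choose $\Lambda=2C$. If $n$ is the smallest index with $u\in U_n$, then $\Theta(u)\lesssim\tau_n$ by \eqref{tau}. Hence
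\begin{equation}\label{step2}
\Theta\lesssim\sum_{H,j}\tau_j\,g^*_{H,j}.
\end{equation}

\medskip\noindent\textbf{Step 3: integration.} Let $p=1+1/H$. Then $g^*_{H,j}\le e\,(T_Hg_{H,j})^p$ and $g_{H,j}^p\lesssim g_{H,j}$, and also $H^{\theta p}\lesssim H^\theta$. So Proposition \ref{prop:T} and \eqref{RN} give
$$
\tau_j\int g^*_{H,j}\,d\nu\lesssim H^\theta\tau_j\int g_{H,j}\,d\nu=H^\theta\int_{\Sigma_j}f_H\,d\mu.
$$
Since $H\le4\log f$ where $f_H\ne0$, we conclude from \eqref{step2} that
$$
\int\Theta\,d\nu\lesssim\sum_HH^\theta\int f_H\,d\mu\lesssim\int f\log^\theta(e+f)\,d\mu.
$$
Together with \eqref{step1}, this proves \eqref{goal}.

\begin{proof}[Proof of Proposition \ref{prop:T}]
Consider a ball in $\mathcal C$. For $i<d$, let $D_i$ be the largest power of $2$ such that
$$
D_i(c_i+\ell_i)\le c_i+K_i\ell_i.
$$
Then $1\le D_i\le K_i\le C_0H$ and $D_iI_i\subset I_i^H$. By \eqref{power},
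$$
\nu_i(I_i^H)\simeq K_iD_i^{\alpha_i}\,\nu_i(I_i).
$$
If $u\in S$, the point $Du=(D_iu_i)_{i<d}$ lies in $S^H$, and therefore
\begin{equation}\label{dil}
\frac1{\nu(S)}\int_{S^H}g\,d\nu\lesssim\Big(\prod_{i<d}K_iD_i^{\alpha_i}\Big)\mathcal Mg(Du).
\end{equation}
The norm in $L^p(d\nu)$ of the right side, as a function of $u$, is
$$
\Big(\prod_{i<d}K_iD_i^{-1}D_i^{(\alpha_i+1)/p'}\Big)\|\mathcal Mg\|_{L^p(d\nu)}\lesssim\Big(\prod_{i<d}K_iD_i^{-1}\Big)\|\mathcal Mg\|_{L^p(d\nu)},
$$
because $p'=H+1$.

We bound $T_Hg$ by the sum of the right sides of \eqref{dil} over all possible $D$. For $i\notin G$ we have $c_i=0$. Then $D_i$ is the same for all the balls, and $K_iD_i^{-1}<2$. For $i\in G$, the sum of $K_iD_i^{-1}$ over the powers of $2$ is at most $2C_0H^\gamma$. By \eqref{strong}, the norm of $T_H$ is thus at most a constant times
$$
H^{\gamma m+d-\max(m,1)}\le H^{d-1+\gamma}.
$$
This proves the proposition for all norms except $\ell^\infty$.

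For the $\ell^\infty$ norm we have $\phi_i(\delta)\ge\delta$, so $1/2\le\ell_i\le1$. If $u\in S$, then $\nu(S)\simeq\prod_{i<d}(1+u_i)^{\alpha_i}$, and $S^H$ lies within distance $CH$ of $u$. Hence
$$
T_Hg(u)\lesssim\prod_{i<d}(1+u_i)^{-\alpha_i}\int_{|v-u|_\infty\le CH}g(v)\,d\nu(v).
$$
The linear operator on the right has norm $O(H^\beta)$ on $L^\infty$, by \eqref{power}. On $L^1(d\nu)$ its norm is $O(H^{d-1})$, since the integrals of $(s/(1+s))^{\alpha_i}$ over intervals of length $1$ are bounded. By interpolation, its norm on $L^p(d\nu)$ is $\lesssim H^{(d-1)/p+\beta/p'}\lesssim H^{d-1}$.
\end{proof}

The proofs of Theorems \ref{thm:1} and \ref{thm:2} are complete.

\end{document}
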